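\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Removing differential recall bias without a validation study]{Identifying treatment effects under differential recall bias without a validation study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-reported exposure suffers from differential recall bias when people with and without the outcome misreport it at different rates. Unless a validation study supplies these rates, the usual recourse is to bound the average treatment effect (ATE) or to vary the rates in a sensitivity analysis. We show that the rates can be recovered from the study itself. We assume that they do not depend on the covariates, that the covariates act on the two potential outcome risks through one unknown scalar score, and that the propensity score varies separately from that score. Neither score is modeled, and no instrument or second report is needed. There are four results: (1) all four error rates are point identified if and only if the conditional odds ratio is not constant, and then so is the ATE; (2) when the odds ratio is constant, the sharp identified set has a closed form and always determines the sign of the effect; (3) point identification extends to multi-level exposures and general outcomes; and (4) under smoothness conditions, a stratification estimator of the ATE is root-$N$ consistent, asymptotically normal and semiparametrically efficient.
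\end{abstract}

\maketitle

\section{Introduction}

Many observational studies ask about an exposure after the outcome has occurred. Participants with and without the outcome may then misreport at different rates. This \emph{differential recall bias} can create an association where there is no effect, or reverse the sign of a real effect. If the error rates are known, the observed tables can be corrected \citep{bross}. They are rarely known, because a validation study needs an accurate record of the very exposure that had to be asked about.

The study of childhood abuse and adult anger by \citet{bong} illustrates the problem. They derive bounds on the average treatment effect (ATE), along with likelihood and stratification estimators. Each method takes the error rates, or a bound on them, as an input, and the authors point to this requirement as a key difficulty. With no ordering imposed on the rates, their four sets of bounds all exclude zero only for rates up to $0.22$, whereas about half of abuse may go unreported \citep{fergusson}. We ask whether the data themselves determine the rates.

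For \emph{non-differential} error, several answers are known. The rates are identified by a second test applied in two populations \citep{hui}, by an instrument \citep{mahajan,lewbel,hu}, or by a proxy, for which \citet{zhou} develop efficiency theory. Without such a variable, \citet{chen} use a zero third moment of the regression error, and \citet{adams} use a parametric propensity score. \citet{leechoi} give efficient estimators under under-reporting when the true propensity score is known, and allow it to be estimated parametrically. In all of this work the report is unrelated to the outcome, or to its mean, given the true exposure and the covariates. Differential recall bias is the failure of that condition.

For differential error, the available tools are prior distributions on the rates \citep{gustafson} and bounds \citep{imai,bong}. We know of no published result that point identifies the ATE of a categorical exposure under outcome-dependent error from one report, without validation data, a designated auxiliary variable or a parametric model.

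This paper gives such a result. It rests on two restrictions that \citet{bong} already use: error rates that do not vary with the covariates, and a scalar prognostic score. Under the second, the pairs of exposed and unexposed risks lie on a curve. We prove that if the propensity score varies separately from the prognostic score, every wrong correction spreads this curve over a two-dimensional region. The only exception is a constant odds ratio. There we find the identified set exactly, and it never contains effects of different signs. We then extend the argument to categorical exposures and general outcomes, construct an efficient estimator, and give a test of no effect that is valid for any amount of differential recall.

Several ingredients come from earlier work. Prognostic scores are due to \citet{hansen}. \citet{deaner} use a common ordering of the two conditional means for extrapolation in discontinuity designs. Identification by matrix diagonalization is due to \citet{hu}, and \citet{henry} study what is learned from a known variable that shifts only the weights of a mixture. Here no such variable is given, and the main step is to show that competing explanations of the data must agree on the directions in which only the exposure probability changes. The form of our conclusion, identification outside one explicit family, parallels that of \citet{schennach} for classical error in a continuous regressor.

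\section{Notation and Model for Recall}\label{sec:model}

\subsection{Potential Outcomes and Estimands}

Let $X$ be a covariate vector, $Z$ a binary exposure, $Y(0),Y(1)$ binary potential outcomes, and $Y=Y(Z)$. We observe $N$ independent copies of $(X,Y,Z^*)$, where $Z^*$ is the reported exposure. Write
\[
e(x)=\Pr(Z=1\mid X=x),\qquad m_z(x)=\Pr\{Y(z)=1\mid X=x\}.
\]
Throughout, $\{Y(0),Y(1)\}$ is independent of $Z$ given $X$, and $e$, $m_0$, $m_1$ are bounded away from $0$ and $1$. The conditional effect is $\tau(x)=m_1(x)-m_0(x)$ and the ATE is $\tau=\E[\tau(X)]$. We also use the odds $o_z=m_z/(1-m_z)$ and the conditional odds ratio $\theta=o_1/o_0$.

\subsection{Recall Model and Prognostic Score}

\begin{assumption}[Differential recall]\label{a1}
For $y=0,1$ there are unknown constants $\eta_y,\zeta_y\ge0$, with $\eta_y+\zeta_y<1$, such that
\[
\Pr(Z^*=0\mid Z=1,Y=y,X)=\eta_y,\qquad \Pr(Z^*=1\mid Z=0,Y=y,X)=\zeta_y .
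\]
\end{assumption}

Put $\alpha=(\eta_0,\eta_1,\zeta_0,\zeta_1)$. The constant-rate model of \citet{bong} is the case $\zeta_0=\zeta_1=0$. Let $p_{yz}(x)=\Pr(Y=y,Z=z\mid X=x)$ and $\bp_y=(p_{y0},p_{y1})^\top$, and define $\bp_y^*$ in the same way from $Z^*$. Then
\begin{equation}\label{eq:M}
\bp_y^*(x)=M_y\bp_y(x),\qquad M_y=\begin{pmatrix}1-\zeta_y&\eta_y\\ \zeta_y&1-\eta_y\end{pmatrix},\qquad \det M_y>0 .
\end{equation}
Any candidate value of $\alpha$ therefore gives corrected cell probabilities and a value of the ATE.

\begin{assumption}[Scalar prognostic score]\label{a2}
There are a function $\Psi$ with values in a compact interval, and Lipschitz functions $g_0,g_1$ from that interval to $(0,1)$, such that $m_z(X)=g_z\{\Psi(X)\}$.
\end{assumption}

The functions $\Psi$, $g_0$ and $g_1$ are all unknown. The assumption holds for a constant risk difference, risk ratio or odds ratio with an arbitrary baseline risk. It holds for a single-index model with a different, possibly non-monotone, link in each arm. It also holds whenever exposure preserves the ordering of risks, meaning that $\{m_0(x)-m_0(x')\}\{m_1(x)-m_1(x')\}\ge0$ for all $x,x'$; take $\Psi=m_0+m_1$.

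\begin{assumption}[Separate variation]\label{a3}
The score can be chosen so that neither $g_z$ is constant on any interval, and the support of $(\Psi(X),e(X))$ is the closure of its interior.
\end{assumption}

The support condition holds if the support of $X$ is the closure of an open set, and $\Psi$ and $e$ are continuously differentiable with linearly independent gradients on a dense subset. Two linear indices with non-proportional coefficients are an example. Every covariate may affect both exposure and outcome. The propensity score need not come close to $0$ or $1$.

Call a rate vector $\alpha^\dagger$ \emph{compatible} if some population that satisfies Assumptions~\ref{a1} and~\ref{a2} with rates $\alpha^\dagger$ produces the observed law of $(X,Y,Z^*)$. The competing population may have a quite different score, and it need not satisfy Assumption~\ref{a3}. Its quantities are marked with a dagger.

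\section{Identification of the Error Rates and Causal Parameters}

All proofs are in the Appendix.

\subsection{Under-Reporting}

We begin with a special case in which the mechanism is visible. Define the observable functions $e^*(x)=\Pr(Z^*=1\mid X=x)$ and $S(x)=\Pr(Y=1\mid Z^*=1,X=x)$.

\begin{proposition}\label{p:under}
Under Assumption~\ref{a1}, suppose it is known that $\zeta_0=\zeta_1=0$ and that $m_0(X)$ is a function of $m_1(X)$. Suppose also that $\operatorname{Var}\{e(X)\mid m_1(X)\}>0$ almost surely. Then $m_0$ is a function of $S$, and
\begin{equation}\label{eq:under}
\E[Y\mid X]=m_0+\gamma\,e^*,\qquad \gamma=\frac{S(1-m_0)}{1-\eta_1}-\frac{(1-S)m_0}{1-\eta_0}.
\end{equation}
Consequently $\E[Y(0)]$ is identified. If $\theta(X)$ is not constant, so are $\eta_0$, $\eta_1$ and $\tau$.
\end{proposition}

One regresses $Y$ on $e^*$ within levels of $S$. The intercept is the unexposed risk, and each slope gives a linear equation for $1/(1-\eta_0)$ and $1/(1-\eta_1)$. The covariates may be discrete.

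\subsection{Under-Reporting and Over-Reporting}

With false positives, $S$ is no longer a prognostic score, so we cannot tell directly which individuals share a score. The main theorem shows that the data still determine the answer. Let $r_y(x)=\Pr(Z^*=1\mid Y=y,X=x)$, and let $\omega(x)$ be the odds of $Y=1$ given $X=x$. Both are observable.

\begin{theorem}\label{t:main}
Suppose Assumptions~\ref{a1}--\ref{a3} hold.
\begin{enumerate}
\item[(a)] If $\theta(X)$ is not almost surely constant, the true $\alpha$ is the only compatible vector. The four rates, $e(\cdot)$, $\tau(\cdot)$ and $\tau$ are point identified.
\item[(b)] If $\theta(X)$ equals a constant $\theta$, then $r_1(X)=\phi\{r_0(X)\}$ for a unique linear fractional function $\phi$. Let $[\underline r,\overline r]$ be the convex hull of the support of $r_0(X)$. Let $[a_*,b_*]$ be the largest subinterval of $[0,1]$ that contains it and on which $\phi$ takes values in $[0,1]$. The compatible vectors are exactly those with
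\[
(\zeta_0^\dagger,\,1-\eta_0^\dagger,\,\zeta_1^\dagger,\,1-\eta_1^\dagger)=(a,\,b,\,\phi(a),\,\phi(b)),\qquad a_*\le a<\underline r,\quad \overline r<b\le b_*,
\]
and they give
\begin{equation}\label{eq:sharp}
o_0^\dagger=\omega\sqrt{\frac{\phi'(r_0)}{\phi'(a)}},\qquad
o_1^\dagger=\omega\sqrt{\frac{\phi'(r_0)}{\phi'(b)}},\qquad
\theta^\dagger=\sqrt{\frac{\phi'(a)}{\phi'(b)}} .
\end{equation}
\item[(c)] In case (b), let $\tau_{a,b}$ be the ATE computed from \eqref{eq:sharp}. If $\theta=1$, the identified set for the ATE is $\{0\}$. Otherwise it is the interval between $\tau_{\underline r,\overline r}$, excluded, and $\tau_{a_*,b_*}$, included. Both endpoints are nonzero and have the sign of $\log\theta$.
\end{enumerate}
In particular, the sign of the ATE is identified in every case.
\end{theorem}

Part (a) covers every nonzero constant risk difference and every constant risk ratio other than one. Part (b) covers logistic regression without exposure interactions, the outcome model in the data analysis of \citet{bong}. Recall bias changes the intercept and slope of the curve $\phi$, but it cannot change the direction in which the curve bends. The curve is concave when exposure raises risk, convex when exposure lowers risk, and straight when there is no effect.

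The theorem has two immediate extensions. If recall depends on a subvector $W$ of the covariates, it can be applied to each conditional law given $W$, and then $W$ may also modify the effect arbitrarily. Case-control sampling multiplies both odds $o_z$ by one constant and preserves Assumptions~\ref{a1}--\ref{a3}. The conclusions about $\alpha$ and $\theta(\cdot)$ therefore hold for case-control studies.

None of the assumptions can simply be removed.

\begin{proposition}\label{p:nec}
If the rates may depend arbitrarily on $X$, every observed law with cell probabilities bounded away from zero is produced by a population with $m_0=m_1$. Under Assumption~\ref{a1}, the ATE is not point identified if (i) Assumption~\ref{a2} is not imposed; (ii) it is imposed, but $e$ is a Lipschitz function of $\Psi$; or (iii) it is imposed, but $m_0$ or $m_1$ is constant.
\end{proposition}

\subsection{Multi-Level Exposures and General Outcomes}

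Now let $Z$ and $Z^*$ take $K\ge2$ values. The \emph{general model} keeps unconfoundedness and a propensity vector $e(X)$ with entries bounded away from zero. Given $X$, the outcome $Y(z)$ has density $f_z\{y\mid\Psi(X)\}$ with respect to a $\sigma$-finite measure $\mu$. The score $\Psi$ takes values in a compact interval, and $f_z(y\mid t)$ is positive and Lipschitz in $t$ for each $y$. Given $(X,Y,Z)$, the law of $Z^*$ is column $Z$ of an invertible matrix $M_Y$. To fix the labels, the diagonal entry is strictly the largest in each row of $M_y$. Otherwise $y\mapsto M_y$ is an arbitrary measurable function.

\begin{theorem}\label{t:gen}
Suppose a population in the general model satisfies the following conditions.
\begin{enumerate}
\item[(i)] The support of $(\Psi(X),e(X))$ is the closure of its interior in the product of $\mathbb R$ and the simplex.
\item[(ii)] For each $z$ and almost every pair $y\ne y'$, the ratio $f_z(y\mid t)/f_z(y'\mid t)$ is not constant on any interval of $t$.
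\item[(iii)] No two distinct levels $j,j'$ satisfy $f_j(y\mid t)/f_{j'}(y\mid t)=a(y)b(t)$ for almost all $y$ and all $t$ in the support of $\Psi(X)$.
\end{enumerate}
Then every population in the general model with the same observed law has the same propensities, the same conditional law of each $Y(z)$, and the same $M_y$ for almost all $y$.
\end{theorem}

For a binary outcome and exposure, (iii) is the condition in Theorem~\ref{t:main}(a).

\section{Methods for Estimating the Treatment Effect with Unknown Error Rates}

We return to binary $Y$ and $Z$, and estimate the ATE under a smooth version of Theorem~\ref{t:main}(a).

\begin{assumption}\label{a4}
Let $T=\log o_0(X)$, with support $\mathcal T$. Then $\log o_1(X)=G(T)$, where $G$ and its first $k\ge2$ derivatives are continuous and bounded on $\mathbb R$, $G'>0$ on $\mathcal T$, and $G(T)-T$ is not constant. The pair $(T,e(X))$ has a Lebesgue density, and its support is connected and is the closure of its interior.
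\end{assumption}

This implies Assumptions~\ref{a2} and~\ref{a3}. Let $H\in\{0,1\}^4$ indicate the observed cell $(Y,Z^*)$, and let $q(x)=\E[H\mid X=x]$. For any vector $q$ and rates $\alpha$, compute corrected cells $p_{yz}$ by inverting \eqref{eq:M}, and define
\[
\ell_z(q,\alpha)=\log\frac{p_{1z}}{p_{0z}},\qquad
\Phi(q,\alpha)=\frac{p_{11}}{p_{11}+p_{01}}-\frac{p_{10}}{p_{10}+p_{00}},\qquad
\rho(q,\alpha,G)=\ell_1-G(\ell_0).
\]
At the true values, $\rho\{q(X),\alpha,G\}=0$ and $\tau=\E[\Phi\{q(X),\alpha\}]$.

\subsection{Minimum Distance Estimation}

Let $\mathcal A$ be the set of nonnegative rate vectors with $\eta_y+\zeta_y\le1-c$. Let $\mathcal G$ be the set of $C^k$ functions whose derivatives of orders $0,\dots,k$ are bounded by $L$. Take $c>0$ small enough and $L$ large enough that $\alpha\in\mathcal A$, $G\in\mathcal G$ and all true cells are at least $2c$. For a set $Q$ of probability vectors, put
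\[
\Delta_Q(\bar\alpha,\bar G)=\sup_{q\in Q}|\rho(q,\bar\alpha,\bar G)|,
\]
with $\Delta_Q=\infty$ if some corrected cell on $Q$ is below $c$. Let $Q_0$ be the support of $q(X)$.

\begin{proposition}\label{p:stab}
Under Assumptions~\ref{a1} and~\ref{a4}, there are $C,\epsilon_0>0$ with the following property. Suppose $Q$ is within Hausdorff distance $\epsilon\le\epsilon_0$ of $Q_0$, and $(\tilde\alpha,\tilde G)$ minimizes $\Delta_Q$ over $\mathcal A\times\mathcal G$ to within $\epsilon$. Then
\[
|\tilde\alpha-\alpha|+\sup_{\mathcal T}|\tilde G-G|\le C\epsilon .
\]
\end{proposition}

The set $Q$ may consist of fitted values. It may also come from a population whose rates vary slightly with $X$, whose risks lie near a curve, or whose covariates lie on a fine grid. Thus small violations of the assumptions cause proportionally small errors.

\subsection{Stratification}

Split the sample into halves of size $n=N/2$. On the first half, fit any estimator $\hat q$ of the four cell probabilities. Compute $(\tilde\alpha,\tilde G)$, to within $1/N$, from $Q=\{\hat q(x):x\in\mathcal X\}$, where $\mathcal X$ is the support of $X$. Define
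\begin{gather*}
d=\partial_q\Phi,\qquad h=\partial_\alpha\Phi,\qquad \nu=\partial_q\rho,\qquad V=\partial_\alpha\rho,\\
\Sigma=\diag(q)-qq^\top,\qquad \kappa=(\nu^\top\Sigma\nu)^{-1},\qquad \chi=d^\top\Sigma\nu .
\end{gather*}
For individual $i$ in the second half, a hat denotes evaluation at $(\hat q_i,\tilde\alpha,\tilde G)$, where $\hat q_i=\hat q(X_i)$. Without a hat, evaluation is at $(q(X),\alpha,G)$. Put
\[
\hat F_i=\hat\Phi_i+\hat d_i^\top(H_i-\hat q_i),\qquad \hat R_i=\hat\rho_i+\hat\nu_i^\top(H_i-\hat q_i).
\]
To first order, $\hat F_i$ has bias $\hat h_i^\top(\tilde\alpha-\alpha)$. The residual $\hat R_i$ has mean $\hat V_i^\top(\tilde\alpha-\alpha)$ plus a function of the prognostic score. We cancel one against the other within strata.

Stratify on $\hat T_i=\ell_0(\hat q_i,\tilde\alpha)$, using a fixed grid of intervals of width $\delta_N=N^{-k/(4k-2)}$. Let a superscript $\circ$ denote subtraction of the $\hat\kappa$-weighted stratum mean, and set
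\begin{gather*}
\hat{\mathcal I}=\frac1n\sum_i\hat\kappa_i\hat V_i^\circ\hat V_i^{\circ\top},\qquad
\hat\lambda=\hat{\mathcal I}^{-1}\frac1n\sum_i(\hat h_i-\hat\kappa_i\hat\chi_i^\circ\hat V_i^\circ),\qquad
\hat w_i=\hat\kappa_i(\hat\chi_i^\circ+\hat\lambda^\top\hat V_i^\circ).
\end{gather*}
By construction,
\begin{equation}\label{eq:bal}
\sum_{i\in\text{stratum}}\hat w_i=0\ \text{ for every stratum},\qquad \sum_i\hat w_i\hat V_i=\sum_i\hat h_i .
\end{equation}
Exchange the halves and repeat. The estimator is
\[
\hat\tau=\frac1N\sum_{i=1}^N(\hat F_i-\hat w_i\hat R_i).
\]
It combines partialling out \citep{robinson}, balancing weights \citep{zubi} and cross-fitting \citep{dml}.

The population versions use $a^\circ=a-\E[\kappa a\mid T]/\E[\kappa\mid T]$. They are $\mathcal I=\E[\kappa V^\circ V^{\circ\top}]$, $\lambda=\mathcal I^{-1}\E[h-\kappa\chi^\circ V^\circ]$ and $w=\kappa(\chi^\circ+\lambda^\top V^\circ)$.

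\begin{theorem}\label{t:est}
Suppose Assumptions~\ref{a1} and~\ref{a4} hold, $q$ is continuous on $\mathcal X$, and $\sup_{\mathcal X}|\hat q-q|=o_P(\delta_N)$. Then $\mathcal I$ is nonsingular and
\[
\sqrt N(\hat\tau-\tau)\rightsquigarrow\mathcal N(0,\E[\varphi^2]),\qquad
\varphi=\tau(X)-\tau+(d-w\nu)^\top\{H-q(X)\}.
\]
The sample variance of $\hat F_i-\hat w_i\hat R_i$ is consistent for $\E[\varphi^2]$. If all four rates are positive, $\E[\varphi^2]$ is the semiparametric efficiency bound in the model defined by Assumptions~\ref{a1} and~\ref{a4}.
\end{theorem}

The first-stage requirement is $o_P(N^{-1/3})$ for $k=2$, and it approaches the familiar $o_P(N^{-1/4})$ as $k$ grows. Replacing $\Phi$ by a coordinate of $\alpha$ estimates that rate, with the same proof. If false positives are known to be absent, one deletes the coordinates $\zeta_0,\zeta_1$ throughout.

\subsection{Testing for No Effect}

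The null hypothesis $m_0=m_1$ has a constant odds ratio, so Theorem~\ref{t:est} does not cover it. The curvature in Theorem~\ref{t:main}(b) gives a test instead. Let $\beta$ be the coefficient of $r_0^2$ in the least squares projection of $r_1(X)$ on $1$, $r_0(X)$ and $r_0(X)^2$. It is a smooth function of the means of $r_0^j$ for $j\le4$ and of $r_1r_0^j$ for $j\le2$. Each mean has the form $\E[J\{q(X)\}]$. Estimate it by the cross-fitted average of $J(\hat q_i)+\partial_qJ(\hat q_i)^\top(H_i-\hat q_i)$, and let $\hat\beta$ be the resulting estimate.

\begin{proposition}\label{p:test}
Suppose Assumption~\ref{a1} holds, the support of $r_0(X)$ has at least three points, and $\theta(X)$ equals a constant $\theta$. Then $\operatorname{sign}(\beta)=-\operatorname{sign}(\log\theta)$. If $\sup_{\mathcal X}|\hat q-q|=o_P(N^{-1/4})$, then $\sqrt N(\hat\beta-\beta)$ is asymptotically normal with mean zero and a positive, consistently estimable variance.
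\end{proposition}

The Wald test of $\beta=0$ therefore has the correct asymptotic level under $m_0=m_1$, whatever the four rates are. It is consistent against every other constant odds ratio.

\section{Worked Examples}

Take $\eta_0=0.2$, $\eta_1=0.5$ and no false positives. Table~\ref{tab} shows four equally common covariate patterns with a true risk difference of $0.1$. The last four columns are observable. Ignoring misreporting gives an adjusted ATE of $-0.039$, which has the wrong sign. Bounds that allow any rates up to $0.5$ must contain both $-0.039$ and $0.1$.

\begin{table}[ht]
\centering
\caption{A population in which differential recall reverses the apparent effect.}\label{tab}
\begin{tabular}{ccc|cccc}
\hline
$m_0$&$m_1$&$e$&$\E[Y\mid X]$&$e^*$&$S$&Naive difference\\ \hline
0.1&0.2&0.25&0.125&0.1850&$5/37$&$\phantom{-}0.012$\\
0.1&0.2&0.50&0.150&0.3700&$5/37$&$-0.024$\\
0.4&0.5&0.25&0.425&0.1625&$5/13$&$-0.048$\\
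0.4&0.5&0.50&0.450&0.3250&$5/13$&$-0.097$\\ \hline
\end{tabular}
\end{table}

Within the two levels of $S$, the lines in \eqref{eq:under} have intercepts $0.1$ and $0.4$ and slopes $5/37$ and $2/13$. With $u_y=1/(1-\eta_y)$, this gives $4.5u_1-3.2u_0=5$ and $3u_1-3.2u_0=2$. The solution is $u_1=2$ and $u_0=1.25$, which recovers both rates and $\tau=0.1$.

Next keep the same rates, let the odds ratio be $2$ everywhere, and let true exposure prevalence among non-cases range over $[0.1,0.5]$. Then $\phi(r)=r/(0.8+r)$ on $[0.08,0.4]$. The naive odds ratio $(1-r)/0.8$ runs from $1.15$ down to $0.75$. By \eqref{eq:sharp}, the compatible odds ratios are $(0.8+b)/(0.8+a)$ with $0\le a<0.08$ and $0.4<b\le1$. With no prior information about any of the four rates, the identified set is $(15/11,\,9/4]$.

\section{Discussion}

Differential recall bias leaves a trace in the way reports vary with the covariates. Under a scalar prognostic score, this trace determines the direction of the effect, and it determines the size unless the odds ratio is constant. Unconfoundedness is used only to give $m_0$ and $m_1$ a causal meaning, so a sensitivity analysis for hidden confounding can follow the correction.

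The assumptions are substantive. Recall must be unrelated to the covariates that supply the variation, and those covariates may modify the effect only through the score. Assumptions~\ref{a1} and~\ref{a2} are refutable, since they confine $q(X)$ to a surface made of line segments. When they are implausible, the bounds of \citet{bong} remain the appropriate tool.

Our limit theory is pointwise. By \eqref{eq:V} below, $\mathcal I$ approaches a singular matrix as the odds ratio approaches a constant. Precise estimation thus needs large samples and real variation in both the odds ratio and the propensity score. We have not studied finite-sample performance. Root-$N$ confidence intervals that are uniformly valid across cases (a) and (b) of Theorem~\ref{t:main} remain to be constructed.

\appendix
\section{Proofs of the Identification Results}

\subsection{Proof of Proposition~\ref{p:under}}
Let $s=(1-\eta_1)m_1+(1-\eta_0)(1-m_1)$. Then $e^*=es$, $S=(1-\eta_1)m_1/s$ and $1-S=(1-\eta_0)(1-m_1)/s$. So $S$ is a strictly increasing function of $m_1$, and $m_0$ and $s$ are functions of $S$. Now
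\[
\E[Y\mid X]=m_0+e(m_1-m_0)=m_0+e^*(m_1-m_0)/s,
\]
and substitution shows that $(m_1-m_0)/s=\gamma$. Since $e^*$ is nondegenerate given $S$, the intercept $m_0$ and the slope $\gamma$ are identified. The linear equations for $1/(1-\eta_y)$ have rank two when $S(1-m_0)/\{(1-S)m_0\}$ is not constant. This ratio equals $\theta(1-\eta_1)/(1-\eta_0)$. \qed

\subsection{The key lemma}

We state the lemma for $K\ge2$ exposure levels.

\begin{lemma}\label{l:key}
Let $\Psi$ be a bounded scalar and $e$ a probability vector with entries bounded away from zero. Suppose the support $\mathcal S$ of $(\Psi,e)$ is the closure of its interior. For $y=0,1$ let $\bp_y=(e_zf_{yz}(\Psi))_z$, where the $f_{yz}$ are positive and continuous, and no $o_z=f_{1z}/f_{0z}$ is constant on any interval. Let $A_0,A_1$ be invertible matrices with unit column sums, and with positive determinants if $K=2$. Put $\bp_y^\dagger=A_y\bp_y$ and $o_z^\dagger=p_{1z}^\dagger/p_{0z}^\dagger$. Suppose that, almost surely,
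\begin{enumerate}
\item[(i)] the entries of $\bp_0^\dagger$ and $\bp_1^\dagger$ exceed a positive constant; and
\item[(ii)] for $z\ne z'$, the pair $(o_z^\dagger,o_{z'}^\dagger)$ lies in a closed planar set with empty interior.
\end{enumerate}
Then $B(t)=A_1\diag\{o_z(t)\}A_0^{-1}$ is diagonal for every $t$ in the support of $\Psi$. If $K=2$, the diagonal entries of $A_0$ and $A_1$ are positive.
\end{lemma}

\begin{proof}
If $K=2$, write $A_y=\left(\begin{smallmatrix}1-b&1-a\\ b&a\end{smallmatrix}\right)$, where $a-b=\det A_y>0$. If $a\le0$ or $1-b\le0$, one entry of $A_y\bp_y$ is negative, contrary to (i). This proves the last claim.

We have $\bp_1^\dagger=B(\Psi)\bp_0^\dagger$. Let $U$ be the set of pairs $(t,\bu)$ in which $\bu$ is a positive multiple of $\bp_0^\dagger(t,e)$ for some $(t,e)$ in the interior of $\mathcal S$. It is open in $\mathbb R\times(0,\infty)^K$. On $U$,
\begin{equation}\label{eq:odag}
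o_z^\dagger(t,\bu)=\{B(t)\bu\}_z/u_z .
\end{equation}
By (ii) and continuity, no pair $(o_z^\dagger,o_{z'}^\dagger)$ maps $U$ onto a set with an interior point. It suffices to treat $t$ in the projection of $U$, which is dense in the support of $\Psi$.

Call row $z$ \emph{active} at $t$ if it has a nonzero off-diagonal entry in $B(t)$. Then $o_z^\dagger(t,\cdot)$ is nonconstant on every open set. Suppose some row is active at some $t$, and choose $(t_0,\bu_0)\in U$ at which the number of active rows is largest. Activity is an open condition, so the set of active rows is the same for all $t$ near $t_0$.

\emph{Step 1: all rows are active near $t_0$.} Suppose $z$ is active and $z'$ is not. By continuity and the intermediate value theorem, there is one open interval of values that $o_z^\dagger(t,\cdot)$ attains for every $t$ near $t_0$. Meanwhile $o_{z'}^\dagger=B_{z'z'}(t)$ does not depend on $\bu$. Row $z'$ of the identity $B(t)A_0=A_1\diag\{o_j(t)\}$ reads
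\[
B_{z'z'}(t)(A_0)_{z'j}=(A_1)_{z'j}\,o_j(t).
\]
Choosing $j$ with $(A_1)_{z'j}\ne0$ shows that $B_{z'z'}$ is not constant on any interval near $t_0$. Hence $(o_z^\dagger,o_{z'}^\dagger)$ covers a rectangle, a contradiction.

\emph{Step 2: $K\ge3$.} Fix $t=t_0$. The gradients in $\bu$ of any two of the functions \eqref{eq:odag} are linearly dependent, since otherwise the pair would cover an open set. Row $z$ of $B-\diag(o^\dagger)$ is $u_z$ times the gradient of $o_z^\dagger$. So the rows of this matrix are nonzero and parallel. Choose $j\ne z$ with $B_{zj}\ne0$, and $z'\notin\{z,j\}$. Then $B_{z'j}\ne0$, and the minor in rows $z,z'$ and columns $z,j$ gives
\[
(B_{zz}-o_z^\dagger)B_{z'j}=B_{zj}B_{z'z}.
\]
Thus $o_z^\dagger$ does not depend on $\bu$ near $\bu_0$, although row $z$ is active. This is a contradiction.

\emph{Step 3: $K=2$.} With $v=u_1/u_0$, we have $o_0^\dagger=B_{00}+B_{01}v$ and $o_1^\dagger=B_{11}+B_{10}/v$, where $B_{01}B_{10}\ne0$ near $t_0$. Use $x=o_0^\dagger$ as a coordinate in place of $v$. For $(t,x)$ in an open rectangle, the image of $U$ contains $(x,F(t,x))$, where
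\[
F(t,x)=B_{11}(t)+\frac{B_{01}(t)B_{10}(t)}{x-B_{00}(t)} .
\]
If $F(t_1,x_1)<F(t_2,x_1)$, the inequality persists for $x$ near $x_1$, and the intermediate value theorem in $t$ gives an open set in the image. So $F(t,\cdot)$ is the same rational function for all $t$ in an interval. Its value at infinity $B_{11}$, its pole $B_{00}$ and its residue $B_{01}B_{10}$ are then constant there.

It follows that $\det B=o_0o_1\det A_1/\det A_0$ is constant, so $o_0$ is a constant multiple of $1/o_1$. Also $B_{11}$ is a fixed linear combination of $o_0$ and $o_1$, in which $o_1$ has the coefficient $(A_1)_{11}(A_0)_{00}/\det A_0\ne0$. Therefore $o_1(t)$ solves a fixed quadratic equation. Being continuous, it is constant on an interval, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\alpha^\dagger$ be compatible, and put $A_y=(M_y^\dagger)^{-1}M_y$. By \eqref{eq:M}, $\bp_y^\dagger=A_y\bp_y$, and $A_y$ has unit column sums and positive determinant. The competing odds lie on a compact Lipschitz curve, which has zero area. Lemma~\ref{l:key} applies with $f_{1z}=g_z$ and $f_{0z}=1-g_z$. It gives, on the support of $\Psi$,
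\begin{equation}\label{eq:entry}
(A_1)_{zj}\,o_j(t)=B_{zz}(t)\,(A_0)_{zj},\qquad o_z^\dagger=B_{zz}(\Psi).
\end{equation}
Taking $j=z$ shows that $o_z^\dagger=c_zo_z$ for constants $c_z>0$.

(a) For $j\ne z$, \eqref{eq:entry} becomes $(A_1)_{zj}o_j(t)=c_z(A_0)_{zj}o_z(t)$. Since $o_1/o_0$ takes at least two values, $(A_1)_{zj}=(A_0)_{zj}=0$. A diagonal matrix with unit column sums is the identity, so $\alpha^\dagger=\alpha$.

(b) Let $\pi_y=\Pr(Z=1\mid Y=y,X)$. Then
\begin{equation}\label{eq:pi}
r_y=\zeta_y+(1-\eta_y-\zeta_y)\pi_y,\qquad \pi_1=\frac{\theta\pi_0}{1-\pi_0+\theta\pi_0}.
\end{equation}
Hence $r_1=\phi(r_0)$, where $\phi$ is linear fractional and maps $[\zeta_0,1-\eta_0]$ increasingly onto $[\zeta_1,1-\eta_1]$. It is strictly concave, affine or strictly convex according as $\theta>1$, $\theta=1$ or $\theta<1$. By Assumption~\ref{a3} the support of $r_0(X)$ is infinite, so $\phi$ is unique.

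A competitor has the constant odds ratio $c_1\theta/c_0$, and so satisfies \eqref{eq:pi} with the same $\phi$. Its rates therefore have the stated form with $a=\zeta_0^\dagger$ and $b=1-\eta_0^\dagger$. The inequalities $a<\underline r$ and $b>\overline r$ hold because $\pi_0^\dagger$ is bounded away from $0$ and $1$.

Conversely, any such $a,b$ give
\[
\pi_0^\dagger=\frac{r_0-a}{b-a},\qquad \pi_1^\dagger=\frac{\phi(r_0)-\phi(a)}{\phi(b)-\phi(a)},
\]
both bounded away from $0$ and $1$. On an interval free of its pole, an increasing linear fractional function satisfies $\{\phi(s)-\phi(s')\}/(s-s')=\{\phi'(s)\phi'(s')\}^{1/2}$. Substituting this into $o_1^\dagger=\omega\pi_1^\dagger/\pi_0^\dagger$ and $o_0^\dagger=\omega(1-\pi_1^\dagger)/(1-\pi_0^\dagger)$ gives \eqref{eq:sharp}. The true odds also have this form, so each $o_z^\dagger$ is a constant multiple of $o_z$, and Assumption~\ref{a2} holds. Given $X$, draw $Z$ and the potential outcomes independently with the corrected probabilities, and then draw $Z^*$ with rates $\alpha^\dagger$. This population reproduces the observed law.

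(c) If $\theta=1$, then $\phi'$ is constant and $o_1^\dagger=o_0^\dagger$. If $\theta>1$, then $\phi'$ is strictly decreasing on $[a_*,b_*]$. By \eqref{eq:sharp}, $\tau_{a,b}$ is continuous, strictly decreasing in $a$, strictly increasing in $b$, and positive whenever $a<b$. This gives the stated interval. For $\theta<1$ the inequalities are reversed. \qed

\subsection{Proof of Proposition~\ref{p:nec}}
For the first claim take $e=1/2$, $m_0=m_1=\E[Y\mid X]$, $\zeta_y(x)=r_y(x)-c$ and $1-\eta_y(x)=r_y(x)+c$, with $c>0$ small.

For the rest, raise $\eta_1$ slightly while keeping the observed law fixed. This multiplies $p_{11}$ by a constant greater than one, lowers $p_{10}$, and leaves $\bp_0$ unchanged. It therefore strictly raises the ATE, which proves (i). In case (ii) the new risks are again Lipschitz functions of $\Psi$. If $m_1$ is constant, so is $m_1^\dagger$, and $m_0^\dagger$ serves as a score. If $m_0$ is constant, raise $\zeta_1$ instead. This multiplies $p_{10}$ by a constant, keeps $m_0^\dagger$ constant and strictly lowers the ATE. \qed

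\subsection{Proof of Theorem~\ref{t:gen}}
Put $\bp_y=(e_z(X)f_z\{y\mid\Psi(X)\})_z$ and $A_y=(M_y^\dagger)^{-1}M_y$. Equality of the observed laws gives $\bp_y^\dagger=A_y\bp_y$ almost surely, for almost all $y$. For almost every pair $y\ne y'$, Lemma~\ref{l:key} applies to $(A_y,A_{y'})$, because the competitor's density ratios lie on a compact Lipschitz curve. When $K=2$, the labeling condition makes the determinants positive. Thus
\[
(A_y)_{zj}\,\frac{f_j(y\mid t)}{f_j(y'\mid t)}=B_{zz}(t)\,(A_{y'})_{zj},\qquad B_{zz}(t)>0,
\]
for all $t$ in the support of $\Psi$, with $B$ depending on $(y,y')$. The identity is trivial for $y=y'$. By Fubini's theorem, fix $y'$ for which it holds for almost all $y$. Then $A_y$ and $A_{y'}$ have the same zero entries.

Suppose a row has nonzero entries in two columns $j$ and $j'$. Dividing the two identities gives
\[
\frac{f_j(y\mid t)}{f_{j'}(y\mid t)}=a(y)\,\frac{f_j(y'\mid t)}{f_{j'}(y'\mid t)}
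\]
for some function $a$, contrary to (iii). So each row of $A_y$ has exactly one nonzero entry. Being invertible with unit column sums, $A_y$ is a permutation matrix. Both $M_y^\dagger$ and $M_y=M_y^\dagger A_y$ have their strict row maxima on the diagonal, so $A_y$ is the identity. Hence $\bp_y^\dagger=\bp_y$, which determines the propensities and the outcome densities. \qed

\section{Proofs of the Estimation Results}

Below, $C$ denotes a constant that may change from line to line. The Landau--Kolmogorov inequality on the compact interval $\mathcal T$ states that $\|D'\|\le C(\|D\|+\|D\|^{1-1/k}\|D^{(k)}\|^{1/k})$ in supremum norm. For $\bar G\in\mathcal G$ it gives
\begin{equation}\label{eq:LK}
\sup_{\mathcal T}|\bar G'-G'|\le C\sup_{\mathcal T}|\bar G-G|^{1-1/k}.
\end{equation}

\begin{lemma}\label{l:info}
Under Assumptions~\ref{a1} and~\ref{a4}, if $u^\top V$ is almost surely a function of $T$, then $u=0$.
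\end{lemma}

\begin{proof}
Move $\alpha$ in the direction $u$ with $q$ fixed. The derivative of $\bp_y$ is $-M_y^{-1}\dot M_y\bp_y$. The matrix $-M_y^{-1}\dot M_y$ has zero column sums, so it equals $\left(\begin{smallmatrix}-a_y&b_y\\ a_y&-b_y\end{smallmatrix}\right)$. Moreover $u=0$ exactly when all four numbers $a_y,b_y$ vanish. Let $v=p_{01}/p_{00}$, so that $p_{11}/p_{10}=\theta v$. Differentiating $\ell_1$ and $\ell_0$ gives
\begin{equation}\label{eq:V}
u^\top V=\frac{a_1/\theta-a_0}{v}-G'(T)(b_1\theta-b_0)\,v+\{b_0-b_1-G'(T)(a_0-a_1)\}.
\end{equation}
Given $T$, the odds ratio $\theta=\exp\{G(T)-T\}$ is fixed, while $v$ is strictly increasing in $e$ and so has no atoms. The hypothesis therefore forces $a_1=a_0\theta$ and $b_0=b_1\theta$ almost surely. Since $\theta$ is not constant, all four numbers vanish.
\end{proof}

\subsection{Proof of Proposition~\ref{p:stab}}
Consider pairs $(\bar\alpha,\bar G)\in\mathcal A\times\mathcal G$ whose corrected cells on $Q_0$ are at least $c/2$, and write $\bar\Delta=\sup_{Q_0}|\rho(q,\bar\alpha,\bar G)|$. On $Q_0$ we have $\rho(q,\alpha,\bar G)=(G-\bar G)(T)$, and $T$ ranges over all of $\mathcal T$. Hence
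\begin{equation}\label{eq:Gb}
\sup_{\mathcal T}|\bar G-G|\le\bar\Delta+C|\bar\alpha-\alpha| .
\end{equation}
We claim that $|\bar\alpha-\alpha|\le C\bar\Delta$.

If not, there is a sequence $(\alpha_j,G_j)$ with $\Delta_j/|\alpha_j-\alpha|\to0$, and in particular $\Delta_j\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a pair with a Lipschitz link and $\rho=0$ on $Q_0$. Its rate vector is compatible, so $\alpha_j\to\alpha$ by Theorem~\ref{t:main}(a). By \eqref{eq:Gb} and \eqref{eq:LK}, $G_j'\to G'$ uniformly on $\mathcal T$. A Taylor expansion in $\alpha$ then gives, uniformly on $Q_0$,
\[
\rho(q,\alpha_j,G_j)=(G-G_j)(T)+V^\top(\alpha_j-\alpha)+o(|\alpha_j-\alpha|).
\]
Pass to a subsequence along which $(\alpha_j-\alpha)/|\alpha_j-\alpha|$ tends to a unit vector $u$. Dividing by $|\alpha_j-\alpha|$ shows that $u^\top V$ is a limit of functions of $T$. This contradicts Lemma~\ref{l:info} and proves the claim.

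The corrected cells are Lipschitz in $q$, and so is $\rho$ where the cells are at least $c/2$, uniformly over $\mathcal A\times\mathcal G$. For small $\epsilon$ it follows that $\Delta_Q(\alpha,G)\le C\epsilon$, and so $\Delta_Q(\tilde\alpha,\tilde G)\le C\epsilon$. Passing from $Q$ back to $Q_0$, the pair $(\tilde\alpha,\tilde G)$ has cells at least $c/2$ and $\bar\Delta\le C\epsilon$. The claim and \eqref{eq:Gb} finish the proof. \qed

\subsection{Proof of Theorem~\ref{t:est}}
The function $\rho$ is homogeneous of degree zero in $q$, so $\nu^\top q=0$ and $\kappa^{-1}=\sum_jq_j\nu_j^2$. Also $\nu\ne0$, since $\partial\rho/\partial p_{11}=1/p_{11}$. By compactness of $Q_0$, the weight $\kappa$ is bounded above and away from zero. Lemma~\ref{l:info} now shows that $\mathcal I$ is nonsingular.

Consider one half of the sample, and put $\epsilon=\sup_{\mathcal X}|\hat q-q|+1/N=o_P(\delta_N)$ and $D=G-\tilde G$. By Proposition~\ref{p:stab} and \eqref{eq:LK}, with probability tending to one,
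\[
|\tilde\alpha-\alpha|+\max_i|\hat T_i-T_i|+\sup_{\mathcal T}|D|\le C\epsilon,\qquad \sup_{\mathcal T}|D'|\le C\epsilon^{1-1/k}.
\]
Hence $\hat d_i,\hat h_i,\hat\nu_i,\hat V_i,\hat\kappa_i,\hat\chi_i$ converge in probability to their true values, uniformly in $i$.

\emph{Step 1: the weights converge.} Let $a(X)$ be bounded, and let $\bar a_i$ be its unweighted mean over the stratum of individual $i$. We show that
\begin{equation}\label{eq:strata}
n^{-1}\textstyle\sum_i\big|\bar a_i-\E[a\mid T_i]\big|=o_P(1).
\end{equation}
Write $a=\E[a\mid T]+\xi$. Values of $T_i$ in one stratum differ by at most $\delta_N+2C\epsilon$, so \eqref{eq:strata} holds for continuous functions of $T$. It extends to bounded measurable functions of $T$ by approximation in $L^1$, because averaging within strata is a contraction in the empirical $L^1$ norm.

For $\xi$, first form the strata from $T_i$ instead of $\hat T_i$. There are $O(1/\delta_N)$ of them and $\E[\xi\mid T]=0$. By the Cauchy--Schwarz inequality, $n^{-1}\sum_i|\bar\xi_i|$ then has expectation $O\{(n\delta_N)^{-1/2}\}=o(1)$. Returning to $\hat T_i$ moves only individuals whose $T_i$ is within $C\epsilon=o_P(\delta_N)$ of a grid point. They form a fraction $o_P(1)$ of the sample, since $T$ has a density. As $n^{-1}\sum_i|\bar\xi_i|$ is $n^{-1}$ times the sum of the absolute stratum totals, it changes by $o_P(1)$. This proves \eqref{eq:strata}.

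Apply \eqref{eq:strata} to $\kappa$, $\kappa\chi$ and $\kappa V$. The differences $\hat\chi_i^\circ-\chi_i^\circ$ and $\hat V_i^\circ-V_i^\circ$ are bounded and tend to zero in empirical mean. The law of large numbers gives $\hat{\mathcal I}\to\mathcal I$ and $\hat\lambda\to\lambda$ in probability. Therefore $\max_i|\hat w_i|=O_P(1)$ and $n^{-1}\sum_i(\hat w_i-w_i)^2=o_P(1)$.

\emph{Step 2: expansion.} The second derivatives of $\Phi$ and $\rho$ in $(q,\alpha)$ are bounded near the truth, uniformly over $\mathcal G$. Expand around $(\hat q_i,\tilde\alpha)$, write $q_i=q(X_i)$, and use $\rho(q_i,\alpha,\tilde G)=D(T_i)$. Uniformly in $i$,
\begin{align*}
\hat F_i&=\tau(X_i)+\hat h_i^\top(\tilde\alpha-\alpha)+\hat d_i^\top(H_i-q_i)+O_P(\epsilon^2),\\
\hat R_i&=D(T_i)+\hat V_i^\top(\tilde\alpha-\alpha)+\hat\nu_i^\top(H_i-q_i)+O_P(\epsilon^2).
\end{align*}
By \eqref{eq:bal}, the terms in $\tilde\alpha-\alpha$ cancel exactly in $\sum_i(\hat F_i-\hat w_i\hat R_i)$. The weights sum to zero in each stratum, and there $D(T_i)$ varies by $O_P(\delta_N\epsilon^{1-1/k})$. So
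\[
n^{-1}\textstyle\sum_i\hat w_iD(T_i)=o_P(\delta_N^{2-1/k})=o_P(N^{-1/2}).
\]
Also $\epsilon^2=o_P(N^{-1/2})$.

Conditionally on the other half and on all covariates, the coefficients $\hat d_i-\hat w_i\hat\nu_i$ are fixed, and the vectors $H_i-q_i$ are independent, bounded and centered. By Step 1 and Chebyshev's inequality, replacing the coefficients by $d_i-w_i\nu_i$ changes the average by $o_P(N^{-1/2})$. Combining the halves,
\[
\hat\tau-\tau=N^{-1}\textstyle\sum_i\varphi_i+o_P(N^{-1/2}).
\]
The same bounds give $N^{-1}\sum_i(\hat F_i-\hat w_i\hat R_i-\tau-\varphi_i)^2=o_P(1)$. Asymptotic normality and consistency of the variance follow.

\emph{Step 3: efficiency.} Consider paths indexed by $s$ that
\begin{itemize}
\item tilt the law of $X$ by $1+s\,a(X)$, with $a$ bounded and centered;
\item replace $(T,e)$ by $(T,e)+s\,\xi(T,e)$; and
\item replace $G$ by $G+s\dot G$ and $\alpha$ by $\alpha+su$.
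\end{itemize}
Here $\xi$ and $\dot G$ are smooth with compact support. For small $s$ the second map is a diffeomorphism, so the path stays in the model. The score is $a(X)+\sum_jH_j\dot q_j/q_j$, and these scores form a linear space. Differentiating $\rho=0$ gives
\begin{equation}\label{eq:tan}
\nu^\top\dot q=\dot G(T)-V^\top u .
\end{equation}
The weights satisfy $\E[w\mid T]=0$ and $\E[wV]=\E[h]$. The covariance of $\varphi$ with the score is therefore
\[
\E[a\,\tau(X)]+\E[(d-w\nu)^\top\dot q]=\E[a\,\tau(X)]+\E[d^\top\dot q]+\E[h]^\top u,
\]
which is the derivative of $\tau$ along the path.

It remains to show that $\varphi$ lies in the closure of the scores. It has the form of a score with $a=\tau(X)-\tau$ and $\dot q=\Sigma(d-w\nu)$. This $\dot q$ is a bounded function of $(T,e)$ whose entries sum to zero, and
\[
\nu^\top\dot q=\chi-w/\kappa=\{(\chi-\chi^\circ)+\lambda^\top(V-V^\circ)\}-V^\top\lambda .
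\]
The term in braces is a bounded function of $T$, so \eqref{eq:tan} holds with $u=\lambda$. Since $(\ell_0,\ell_1,e,\alpha)$ are smooth coordinates for $(q,\alpha)$, this $\dot q$ arises from bounded measurable $\xi$ and $\dot G$. These can be approximated in $L^2$ by smooth functions.

So $\varphi$ is the efficient influence function. By the convolution theorem \citep[Theorem 25.20]{vdv}, the limit law of every regular estimator is $\mathcal N(0,\E[\varphi^2])$ convolved with another law. \qed

\subsection{Proof of Proposition~\ref{p:test}}
By \eqref{eq:pi}, $r_1=\phi(r_0)$. Let $\xi$ be the residual of $r_0^2$ after projection on $1$ and $r_0$. As an orthogonal polynomial of degree two, it has two distinct roots in the convex hull of the support. It is negative between them and positive outside. Let $l$ be the line that agrees with $\phi$ at the roots. Then
\[
\beta\,\E[\xi^2]=\E[\xi\{\phi(r_0)-l(r_0)\}].
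\]
If $\phi$ is strictly concave, the integrand is negative except at the roots, so $\beta<0$. The convex case gives $\beta>0$, and the affine case gives $\beta=0$.

By the expansion in Step 2 above, the estimator of $\E[J\{q(X)\}]$ is asymptotically linear. Its influence function is $J-\E[J]+\partial_qJ^\top(H-q)$, and the sample covariance of the estimated terms is consistent. The delta method gives normality of $\hat\beta$. On the event $Y=1$, its influence function depends on $Z^*$ only through $\xi(Z^*-r_1)/\{\Pr(Y=1\mid X)\E[\xi^2]\}$. Since $0<r_1<1$, the variance is positive. \qed

\end{document}
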